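# Approximating Maximum Temporal Matchings Beyond the Local Search Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maximum Temporal Matching, the edges of a graph carry time labels, and one selects as many labeled edges as possible so that any two selected edges with a common endpoint are at least $\Delta$ time slots apart. Mertzios, Molter, Niedermeier, Zamaraev, and Zschoche gave a polynomial-time approximation algorithm with ratio $\frac{\Delta}{2\Delta-1}$, which tends to $\frac12$. We improve this ratio for every $\Delta\ge2$. Our main result is a deterministic polynomial-time algorithm with ratio $\frac35+\varepsilon_0$, where $\Delta$ is part of the input and $\varepsilon_0>0$ is a very small absolute constant. This also exceeds the bound $\frac35$ approached by the known analysis of local search with exchanges of logarithmic size. The ratio rises to $\frac23+\varepsilon_0$ if $\Delta=2$, and also if no vertex can be matched three times, for example if the lifetime is at most $2\Delta$.

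## 1 Introduction

Maximum matchings in static graphs can be found in polynomial time. This changes when edges are available only at certain times and a matched vertex can be used again after a period of rest. We study this setting in the temporal graph model that goes back to Kempe, Kleinberg, and Kumar [15].

**Definition 1.1 (Temporal Graph).** A *temporal graph* $\mathcal G=(G,\lambda)$ consists of a simple graph $G=(V,E)$ and a finite nonempty set $\lambda(e)\subseteq\mathbb N$ for every $e\in E$. The pairs $(e,t)$ with $t\in\lambda(e)$ are its *time edges*, and the largest label is its *lifetime* $T$.

Given $\mathcal G$ and $\Delta\in\mathbb N$, Maximum Temporal Matching asks for a largest set of time edges in which any two members with a common endpoint have labels at least $\Delta$ apart. Mertzios et al. [16] introduced the problem and proved it APX-hard already for $\Delta=2$ and $T=3$. They also gave a $\frac{\Delta}{2\Delta-1}$-approximation algorithm, which solves well-separated time windows exactly. As far as we know, this is still the best published polynomial-time guarantee for general underlying graphs; see the recent account in [13]. Its advantage over the greedy ratio $\frac12$ vanishes as $\Delta$ grows.

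We obtain the following guarantees, where $\varepsilon_0=10^{-10^{16}}$. All algorithms are deterministic, and their running times are polynomials whose degree does not depend on $\Delta$.

| Instances | Ratio in [16] | Our ratio |
|---|---|---|
| arbitrary $\Delta\ge3$ | $\frac{\Delta}{2\Delta-1}\in(\frac12,\frac35]$ | $\frac35+\varepsilon_0$ (Theorem 3.5) |
| no vertex can be matched three times, e.g. $T\le2\Delta$ | $\frac{\Delta}{2\Delta-1}$ | $\frac23+\varepsilon_0$ (Theorem 3.5) |
| $\Delta=2$ | $\frac23$ | $\frac23+10^{-12}$ (Theorem 3.8) |

The additive constants are tiny and the polynomials have enormous degree, so the results are of theoretical interest only.

The value $\frac35$ is a natural barrier. A time edge conflicts with at most $k=4$ members of any solution, just as a set does in $4$-Set Packing. For $k$-Set Packing, local search approaches the ratio $\frac2k$ with exchanges of constant size [12]. Halldórsson [11] did better with exchanges of logarithmic size, and Cygan, Grandoni, and Mastrolilli [7] showed that these approach $\frac3{k+1}$. Their argument needs only the bound on the number of conflicts, so it gives $\frac35-\delta$ for our problem in quasi-polynomial time.

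Cygan [6] reached the same set packing ratio in polynomial time, and Fürer and Yu [9] showed that much larger exchanges do not improve it. For large $k$, the recent preprint [20] achieves the approximation factor $k/4+O(\sqrt k)$. These polynomial-time results do not directly give a constant ratio here, since the natural encoding of a time edge is a set of size $2\Delta$.

In Section 3.1 we adapt Cygan's algorithm to temporal matchings, and we claim no novelty for that method. We also record a bonus in its guarantee whenever the solution found and an optimum use the same edge at nearly the same time.

The main step is in Section 3.2. We run the local search many times, deleting each solution before the next run. Either one run earns the bonus, or we obtain many very different solutions, each of almost $\frac35$ times the optimum size. We show that their union is flexible enough to absorb small groups of further edges at a net gain. Section 3.3 treats $\Delta=2$ with a separate cutting-plane argument.

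Several ingredients have precedents. Running local search again after removing a solution goes back to Berman and Fürer [4]. That thinly spread fractional matchings can be rounded with little loss is the theme of the Frankl–Rödl–Pippenger theorem; see Kahn [14]. Sampling slots and then computing a matching is used in throughput maximization [2]. Our cells are randomized, vertex-wise versions of the templates of [16], and the round-or-cut method of Section 3.3 goes back to Carr et al. [5].

In related work, Baste, Bui-Xuan, and Roux [3] gave a $\frac12$-approximation for the variant $\gamma$-Matching. Zschoche [19] improved an exact parameterized algorithm of [16], and Juhász and Madarasi [13] gave an approximation scheme for underlying trees.

## 2 Preliminaries

### 2.1 Notation and Terminology

We write $(a)_+=\max\{a,0\}$, and $x(S)=\sum_{s\in S}x_s$ for a vector $x$ and a set $S$.

**Temporal graphs.** The input lists all time edges. We denote their number by $m$ and assume $m\ge2$. For a time edge $f$ we write $f=(e(f),t(f))$. A *vertex appearance* is a pair $(v,t)$ of a vertex and a time slot. A time edge $f$ *blocks* $(v,t)$ if $v\in e(f)$ and $|t-t(f)|<\Delta$. A set of time edges blocks $(v,t)$ if one of its members does.

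**Temporal matchings.**

**Definition 2.1.** Let $f,g$ be time edges with $|t(f)-t(g)|<\Delta$. They *meet at* $v$ if $v\in e(f)\cap e(g)$, and they *meet* if they meet at some vertex. They are *parallel* if $e(f)=e(g)$. A *temporal matching* is a set of time edges in which no two distinct members meet.

Note that every time edge meets itself and is parallel to itself. The maximum size of a temporal matching is denoted by $\mu$. For a temporal matching $A$ and a time edge or set of time edges $X$, let $N_A(X)$ be the set of members of $A$ that meet $X$.

The *meeting graph* of temporal matchings $O$ and $A$ is the bipartite graph on disjoint copies of $O$ and $A$ that joins the pairs that meet. The number of parallel pairs in $O\times A$ is denoted by $\operatorname{par}(O,A)$.

An instance is *two-use* if no temporal matching has three members incident with one vertex. This holds whenever $T\le2\Delta$, and it is preserved when time edges are deleted.

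### 2.2 Preliminary results and observations

An open interval of length $2\Delta$ contains at most two numbers that are at least $\Delta$ apart. A parallel pair meets at both endpoints. This gives the following.

**Observation 2.2.** Let $O$ be a temporal matching.

1. A vertex appearance $(v,t)$ is blocked by at most two members of $O$. If there are two, then they are consecutive in time among the members of $O$ incident with $v$.
2. If a time edge $f$ is parallel to $j$ members of $O$, then $j\le2$ and $|N_O(f)|\le4-j$.

In particular, meeting graphs have maximum degree at most four.

We use the following result of Cygan. The *depth* of an edge in a rooted tree is the distance from the root to its nearer endpoint.

**Lemma 2.3 (Cygan [6, Section 3.3]).** Let $H$ be a loopless multigraph with $n$ vertices and minimum degree at least three. Suppose that every edge $h$ carries a set $w(h)$ of at most $\Gamma$ symbols, where $\Gamma\ge1$, and that every symbol is carried by at most $\Gamma$ edges. Then $H$ contains a rooted tree $T_0$ such that:

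1. $T_0$ has at most $4(\log_{3/2}n+2)$ vertices and at most four leaves;
2. two distinct edges $h_1,h_2$ of $H$ outside $T_0$ have all their endpoints in $T_0$;
3. if edges $h,h'$ of $T_0$ satisfy $w(h)\cap w(h')\ne\emptyset$, then their depths differ by at most $\omega=\lceil\log_{3/2}(12\Gamma^2)\rceil$.

A *fractional matching* of a graph is a nonnegative edge weighting with total weight at most one at every vertex. By Edmonds' theorem [8], it lies in the convex hull of the matchings (the *matching polytope*) if and only if every vertex set of odd size $s$ spans weight at most $(s-1)/2$. We need a standard consequence.

**Lemma 2.4.** If a simple graph has a fractional matching of total weight $Z$ with all weights at most $\tau$, then it has a matching of size at least $Z/(1+\tau)$.

*Proof.* A set of odd size $s\ge3$ spans weight at most $\min\{s/2,\ \tau s(s-1)/2\}$. If $\tau(s-1)\ge1$, then the first term is at most $(1+\tau)(s-1)/2$. Otherwise the second term is. Hence dividing all weights by $1+\tau$ gives a point of the matching polytope. ∎

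### 2.3 Relation to $\gamma$-Matching

In $\gamma$-Matching [3] one selects blocks of $\gamma$ consecutive appearances of an edge, and blocks with a common endpoint must be disjoint in time. As noted in [16], representing each block by its first time edge gives an equivalent instance of our problem with $\Delta=\gamma$. Our approximation ratios therefore hold for $\gamma$-Matching too.

## 3 Algorithms

We first develop the local search procedure (Section 3.1). We then use it for arbitrary $\Delta$ (Section 3.2) and for $\Delta=2$ (Section 3.3).

### 3.1 Local search with a bonus for parallel edges

The aim of this subsection is the following statement.

**Proposition 3.1.** For every fixed $\delta>0$, one can compute in polynomial time a temporal matching $A$ such that every temporal matching $O$ satisfies
$$3|O|\le(1+\delta)|A|+\sum_{a\in A}\max\{2,|N_O(a)|\},\tag{1}$$
$$3|O|+\operatorname{par}(O,A)\le(5+\delta)|A|.\tag{2}$$
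On two-use instances, moreover,
$$4|O|+\operatorname{par}(O,A)\le(6+\delta)|A|.\tag{3}$$

An *improvement* of $A$ is a temporal matching $X$ with $|N_A(X)|<|X|$. In this case $(A\setminus N_A(X))\cup X$ is a larger temporal matching.

We search for improvements that consist of logarithmically many small layers. Consecutive layers are compared exactly. Other pairs of layers are compared only through a coarse description whose size does not depend on $\Delta$.

The *footprint* $\Phi(f)$ of a time edge $f$ consists of the members of $N_A(f)$ and the four tokens $\langle v,i\rangle$ with $v\in e(f)$ and $i\in\{\lfloor t(f)/\Delta\rfloor,\lfloor t(f)/\Delta\rfloor+1\}$. We put $\Phi(X)=\bigcup_{f\in X}\Phi(f)$. Footprints have at most eight elements, and time edges that meet have intersecting footprints. Each element lies in the footprints of at most four members of any temporal matching.

**Definition 3.2.** An improvement is *$K$-thin* if it is a disjoint union of possibly empty sets $X_0,X_1,\dots,X_s$ of size at most $K$, where $s\le K\log_2m$ and $\Phi(X_i)\cap\Phi(X_j)=\emptyset$ whenever $i\ge1$ and $j\ge i+2$.

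**Lemma 3.3.** For fixed $K$, one can in polynomial time either find an improvement of $A$ or conclude that $A$ has no $K$-thin improvement.

*Proof.* We use color coding [1]. Try all choices of $X_0$ and $s$; the case $s=0$ is checked directly.

For a universe of size $n$, one can construct in time $2^{O(r)}n^{O(1)}$ a family of colorings with $r$ colors such that every set of at most $r$ elements is colored injectively by some member [17]. Apply this with $r=8Ks=O(\log m)$ to the union of all footprints, and try every coloring $\chi$ in the family.

Call a sequence $X_1,\dots,X_s$ of sets of at most $K$ time edges *admissible* if, for every $i\ge1$:

- $X_i$ is disjoint from $X_0\cup X_{i-1}$, and $X_0\cup X_{i-1}\cup X_i$ is a temporal matching;
- $\chi(\Phi(X_i))$ is disjoint from $\chi(\Phi(X_1\cup\dots\cup X_{i-2}))$.

In an admissible sequence, nonconsecutive sets have disjoint footprints. Hence $X=X_0\cup\dots\cup X_s$ is a temporal matching, the union is disjoint, and
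$$|X|-|N_A(X)|=|X_0|-|N_A(X_0)|+\sum_{i=1}^s\bigl(|X_i|-|N_A(X_i)\setminus N_A(X_0\cup X_{i-1})|\bigr).$$
We maximize this expression by dynamic programming over the polynomially many states $\bigl(i,X_i,\chi(\Phi(X_1\cup\dots\cup X_{i-1}))\bigr)$. A positive value yields an improvement. Conversely, the layers of a $K$-thin improvement are admissible for any $\chi$ that is injective on $\Phi(X_1\cup\dots\cup X_s)$. ∎

The next lemma follows the analyses in [6, 7].

**Lemma 3.4.** For every $k\in\mathbb N$ there is a $K$ with the following property. Suppose that $A$ has no $K$-thin improvement, and let $O$ be a temporal matching. Then there are $O'\subseteq O$ and $A'\subseteq A$ with $|O\setminus O'|=|A\setminus A'|$ such that the numbers $n_j=|\{o\in O':|N_{A'}(o)|=j\}|$ satisfy
$$n_0=0,\qquad n_1\le|A|/k,\qquad n_2\le|A'|+|A|/k.$$

*Proof.* Starting from $O_0=O$ and $A_0=A$, we remove pairs in rounds $i=0,\dots,k-1$. Let $L_i$ be the set of $o\in O_i$ that meet exactly one member of $A_i$. In round $i$ we remove each $o\in L_i$ together with that member $a$, and call $o$ the *partner* of $a$. The remaining sets are $O_{i+1}$ and $A_{i+1}$. We show by induction that distinct members of $L_i$ meet distinct members of $A_i$, so that partners are well defined.

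Suppose that this holds for all rounds before $i$. For $o\in O_i$, let $Z(o)$ be the smallest set that contains $o$ and the partner of every member of $N_A(Z(o))\setminus A_i$. Apart from $a$ itself, the partner of $a$ meets only members of $A$ removed in earlier rounds than $a$. Hence $|Z(o)|\le1+4+\dots+4^i\le4^k$, and $Z(o)$ lies within distance $2k$ of $o$ in the meeting graph.

For $F\subseteq O_i$, put $Z(F)=\bigcup_{o\in F}Z(o)$. The set $Z(F)\setminus F$ consists exactly of the partners of the members of $N_A(Z(F))\setminus A_i$, and it meets no member of $A_i$. Therefore
$$|Z(F)|-|N_A(Z(F))|=|F|-|N_{A_i}(F)|.\tag{4}$$
Take $K\ge2\cdot4^k$. Then (4) is nonpositive whenever $|F|\le2$. So every member of $O_i$ meets $A_i$, and distinct members of $L_i$ meet distinct members of $A_i$. This completes the induction.

Since $\sum_i|L_i|\le|A|$, some $i<k$ has $|L_i|\le|A|/k$. Fix this $i$ and let $O'=O_i$ and $A'=A_i$. It remains to bound $n_2$.

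Regard each $o\in O'$ with $|N_{A'}(o)|=2$ as an edge joining these two members of $A'$. Suppose that the resulting multigraph has more than $(1+1/k)|A'|$ edges. Choose a minimal nonempty subgraph with at least $1+1/k$ times as many edges as vertices. It has no vertex of degree at most one, no component that is a cycle, and no path of $k$ vertices of degree two, because deleting any of these would leave a nonempty subgraph satisfying the same inequality.

Suppress its vertices of degree two. We obtain a multigraph $H'$ of minimum degree at least three, possibly with loops, in which each edge $h$ represents a path $F_h\subseteq O'$ of at most $k$ edges. Put $w(h)=\Phi(Z(F_h))$.

To remove the loops, take two copies of $H'$, and replace the two copies of each loop at a vertex $a$ by two edges joining the two copies of $a$. The result $H$ is a loopless double cover of $H'$. Its edges inherit $F_h$ and $w(h)$. We have $|w(h)|\le8k4^k$. Each symbol lies in the footprints of at most four members of $O$, and each of these lies in $Z(o)$ for at most $4^{2k+1}$ choices of $o$. Thus Lemma 2.3 applies with $\Gamma$ and $\omega$ depending only on $k$. Let $T_0,h_1,h_2$ be as in that lemma.

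The fundamental group of $T_0+h_1+h_2$ is free of rank two. Inclusions of subgraphs and covering maps are injective on fundamental groups. Hence the image of this graph in $H'$ is connected and has a nonabelian fundamental group, so it has more edges than vertices. Undoing the suppression gives a set $F\subseteq O'$ with $|F|>|N_{A'}(F)|$. By (4), $Z(F)$ is an improvement.

Let $X_0=Z(F_{h_1}\cup F_{h_2})$. For $j\ge1$, let $X_j$ consist of the time edges not yet assigned that lie in $Z(F_h)$ for some edge $h$ of $T_0$ with depth in $[(j-1)\omega,j\omega)$. The tree has at most four edges of each depth, so all these sets have size at most $4\omega k4^k$. There are $O(\log m)$ of them. By item 3 of Lemma 2.3, nonconsecutive sets among $X_1,X_2,\dots$ have disjoint footprints. So $Z(F)$ is $K$-thin if $K$ is large enough in terms of $k$, a contradiction. ∎

*Proof of Proposition 3.1.* Let $k=\lceil5/\delta\rceil$ and take $K$ from Lemma 3.4. Start with $A=\emptyset$ and apply Lemma 3.3 until it finds no improvement. This takes at most $m$ successful iterations. Given $O$, take $O'$ and $A'$ from Lemma 3.4 and write $d(o)=|N_{A'}(o)|$. Then
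$$3|O'|\le\sum_{o\in O'}d(o)+2n_1+n_2\le\sum_{a\in A'}|N_O(a)|+|A'|+3|A|/k.$$
Adding $3|O\setminus O'|=3|A\setminus A'|$ proves (1). Inequality (2) follows from (1) and Observation 2.2.

Now let the instance be two-use. Two members of $O$ cannot both meet the same two members of $A$ at one vertex. Otherwise, with $o$ before $o'$ and $a$ before $a'$, we would have
$$2\Delta\le\bigl(t(o')-t(o)\bigr)+\bigl(t(a')-t(a)\bigr)=\bigl(t(o')-t(a)\bigr)+\bigl(t(a')-t(o)\bigr)<2\Delta.$$

Let $c$ be the number of vertices incident with two members of $A'$. At such a vertex, at most three pairs in $O\times A'$ meet. At a vertex incident with one member of $A'$, at most two pairs meet. Parallel pairs meet at two vertices, so
$$\sum_{o\in O'}d(o)+\operatorname{par}(O,A')\le4|A'|-c.$$

Let $n_{\ge3}=|O'|-n_1-n_2$. Every $o$ with $d(o)\ge3$ meets two members of $A'$ at one of its endpoints, and no vertex serves two such $o$. Thus $c\ge n_{\ge3}$. We also have $\sum_{o\in O'}d(o)\ge2|O'|-n_1+n_{\ge3}$. Together these give
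$$4|O'|+\operatorname{par}(O,A')\le4|A'|+3n_1+2n_2\le6|A'|+5|A|/k.$$
Adding $4|O\setminus O'|+\operatorname{par}(O,A\setminus A')\le6|A\setminus A'|$ proves (3). ∎

### 3.2 Approximation for arbitrary $\Delta$

In this subsection we prove our main result. Put $R=10^{16}$, so that $\varepsilon_0=10^{-R}$.

**Theorem 3.5.** Maximum Temporal Matching, with $\Delta$ part of the input, has a deterministic polynomial-time approximation algorithm with ratio $\frac35+\varepsilon_0$. On two-use instances it has one with ratio $\frac23+\varepsilon_0$.

We treat both statements together by setting
$$(\rho,\kappa)=\left(\tfrac35,\tfrac{31}{20}\right)\text{ in general},\qquad(\rho,\kappa)=\left(\tfrac23,\tfrac65\right)\text{ for two-use instances}.$$
The important property is that $\rho\kappa<1$ in both cases.

The idea is as follows. For a small $p>0$, we can sample about $p\mu$ time edges so that every vertex appearance is blocked with probability at most $\kappa p$. Inserting them into a fixed solution of size $\rho\mu$ could destroy $2\kappa p\rho\mu$ of its edges, as each edge has two endpoints. If we have many different solutions, then an endpoint that loses its partner can be matched again. This halves the loss to about $\kappa p\rho\mu$, which is less than the gain $p\mu$.

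**Packing small pieces.** A *piece* is a nonempty temporal matching with at most ten members. Consider the following linear program of polynomial size. It has a variable $\xi_X\ge0$ for each piece $X$.
$$\text{maximize }\sum_X|X|\,\xi_X\quad\text{subject to}\sum_{X\text{ blocks }(v,t(f))}\xi_X\le\kappa\quad\text{for all time edges }f\text{ and }v\in e(f).\tag{5}$$

**Lemma 3.6.** The optimum of (5) is at least $\mu$.

*Proof.* Let $O$ be a maximum temporal matching. A *link* is a triple $(v,o,o')$ such that $o'$ directly follows $o$ among the members of $O$ incident with $v$. We construct a random partition of $O$ into pieces such that the two time edges of every link lie in the same part with probability at least $2-\kappa$.

In general, each member of $O$ is the earlier time edge of at most two links and the later time edge of at most two links. The links thus form a bipartite multigraph of maximum degree two between two copies of $O$, and this multigraph has a proper edge coloring with two colors. Time increases along links, so each color class forms disjoint directed paths on $O$.

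Choose a color uniformly at random. Number the links along each of its paths, and delete those in a uniformly random residue class modulo ten. The remaining components, including isolated members of $O$, are pieces. Every link survives with probability $\frac12\cdot\frac9{10}=2-\frac{31}{20}$.

In a two-use instance, each member of $O$ lies in at most two links altogether. So the links form paths and cycles. Keep each component with at most ten members as a part. Arrange each component with $j>10$ members cyclically, and cut it into $\lceil j/10\rceil\le j/5$ arcs of at most ten members, using a uniformly random rotation. Every link survives with probability at least $\frac45=2-\frac65$.

Let $\xi_X$ be the probability that $X$ is a part. The objective value is $|O|=\mu$. By Observation 2.2, a vertex appearance is blocked either by at most one member of $O$ or by exactly the two time edges of a link. The expected number of parts that block it is therefore at most $\kappa$. ∎

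**Inserting the pieces.** Call a set $U$ of time edges *spread* if no two distinct members are parallel and, within any $\Delta$ consecutive time slots, every vertex is incident with at most $R$ members.

**Lemma 3.7.** Let $\theta=10^{-4}$ and $p=10^{-2}$. Given a spread set $U$, one can compute deterministically in polynomial time a temporal matching of size at least
$$(1-4\theta)(1-\kappa p)\frac{|U|}{R}+p(1-2\kappa p)\mu.$$

*Proof.* We describe a randomized construction and derandomize it at the end. Put
$$\ell=\theta R,\qquad\Pi=R+2\ell,\qquad q=\ell/\Pi,\qquad\beta=1-\kappa p\ge0.98,$$
and note that $\theta^4R=1$.

*Sampling pieces.* Let $\xi$ be an optimal solution of (5). The constraints imply $\xi_X\le\kappa$, so we can pick every piece $X$ independently with probability $p\xi_X$.

For every picked $X$ and every $f\in X$, put $f$ into a set $I$ unless another picked piece has a member that meets $f$. Then $I$ is a temporal matching, and no time edge is put into it twice. By the two constraints of (5) for $f$ and by Lemma 3.6,
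$$\mathbb E|I|\ge\sum_Xp\,\xi_X|X|(1-2\kappa p)\ge p(1-2\kappa p)\mu.\tag{6}$$
Call $f\in U$ *free at* $v\in e(f)$ if no picked piece blocks $(v,t(f))$. The probability $b_{v,f}$ of this event is at least $\beta$.

*Sampling cells.* For every vertex $v$, list the members of $U$ incident with $v$ in nondecreasing order of time. Give the $i$-th member $f$ the *position* $i+\ell\lfloor t(f)/\Delta\rfloor$. Choose a shift $\sigma_v\in\{0,\dots,\Pi-1\}$ uniformly and independently of everything else. A *cell* of $v$ is a nonempty set consisting of all listed time edges with positions in $[\sigma_v+j\Pi,\ \sigma_v+j\Pi+\ell-1]$ for some $j\in\mathbb Z$. Each listed time edge lies in a cell of $v$ with probability $q$. Cells have two properties.

- **(C1)** A cell of $v$ has at most $\ell$ members, and their other endpoints are pairwise distinct. Indeed, all its members have the same value of $\lfloor t/\Delta\rfloor$, so two members with the same other endpoint would be parallel.
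- **(C2)** Members of different cells of $v$ do not meet. Indeed, their positions differ by more than $R+\ell$. The positions of two listed time edges that meet differ by at most $R-1+\ell$.

Define the *cell graph* as follows. Its vertices are the cells, where cells of different vertices count as distinct. Every $f\in U$ that is free at both endpoints and lies in a cell at both endpoints joins these two cells. By (C1) this graph is simple. By (C2) its matchings are temporal matchings, and by freeness they do not meet $I$. We return the union of $I$ and a maximum matching of the cell graph.

*A fractional matching.* For $f\in U$ and $v\in e(f)$, let $Y_{v,f}=1/(qb_{v,f})$ if $f$ is free at $v$ and lies in a cell of $v$, and let $Y_{v,f}=0$ otherwise. Thus $\mathbb EY_{v,f}=1$. For $e(f)=\{u,v\}$, put
$$z_f=\frac{(1-\theta)\beta}{\Pi}\,Y_{u,f}Y_{v,f}.$$
The weight $z_f$ is positive exactly on the edges of the cell graph.

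The probability that $f$ is free at both endpoints is the product of $1-p\xi_X$ over all pieces that block at least one of the two appearances. This is at least $b_{u,f}b_{v,f}$. Since the shifts are independent,
$$\mathbb E\,z(U)\ge\frac{(1-\theta)\beta}{\Pi}|U|\ge(1-3\theta)\beta\frac{|U|}R.\tag{7}$$
Moreover, $Y_{u,f}\le1/(q\beta)$ gives
$$z_f\le\frac{1-\theta}{\ell}\,Y_{v,f}\le\frac1{\ell q\beta}\le\tau:=2\cdot10^{-8}.\tag{8}$$

The weights may overload some cells, and we now bound this excess. Let $C$ be a cell of $u$. For $f\in C$ let $v_f$ be its other endpoint, write $Y_f=Y_{v_f,f}$, and put
$$D_C=\frac1\ell\sum_{f\in C}(Y_f-1).$$
By (8) and $|C|\le\ell$ we have $z(C)\le1-\theta+|D_C|$. Hence
$$(z(C)-1)_+\le(|D_C|-\theta)_+\le\frac{D_C^2}{4\theta}.$$
Lowering the weights at each overloaded cell by its excess leaves a fractional matching. By Lemma 2.4, the returned solution has size at least
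$$\Psi=|I|+\frac1{1+\tau}\Bigl(z(U)-\sum_C\frac{D_C^2}{4\theta}\Bigr).$$

*The second moment.* Fix $\sigma_u$ and a cell $C$ of $u$. The variables $Y_f$ with $f\in C$ do not depend on $\sigma_u$, and each has variance at most $1/(q\beta)-1$.

For distinct $f,g\in C$, let $\mathcal B_{fg}$ be the set of pieces that block both $(v_f,t(f))$ and $(v_g,t(g))$. Let $c_{fg}=\sum_{X\in\mathcal B_{fg}}p\xi_X\le\kappa p$. By (C1) we have $v_f\ne v_g$, so their shifts are independent. Therefore
$$\operatorname{Cov}(Y_f,Y_g)=\prod_{X\in\mathcal B_{fg}}\frac1{1-p\xi_X}-1\le\frac1{1-c_{fg}}-1\le\frac{c_{fg}}\beta.$$

A piece is incident with at most twenty vertices. For fixed $f$, by (C1) it thus lies in $\mathcal B_{fg}$ for at most twenty choices of $g$. It follows that $\sum_{g\ne f}c_{fg}\le20\kappa p<\beta$, and so
$$\mathbb E[D_C^2\mid\sigma_u]\le\frac{|C|}{q\beta\ell^2}.$$
The expected total size of all cells is $2q|U|$. Hence
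$$\mathbb E\sum_C\frac{D_C^2}{4\theta}\le\frac{|U|}{2\theta\beta\ell^2}=\frac{\theta}{2\beta}\cdot\frac{|U|}R\le0.6\,\theta\beta\frac{|U|}R.\tag{9}$$
Since $(1-3.6\,\theta)/(1+\tau)\ge1-4\theta$, inequalities (6), (7), and (9) show that $\mathbb E\Psi$ is at least the claimed bound.

*Derandomization.* Expand $\sum_CD_C^2$ over all vertices $u$ and all pairs of members of $U$ incident with $u$, using the indicator that the pair lies in one cell of $u$. Then $\Psi$ becomes a rational linear combination of polynomially many indicators of events. Each event prescribes for some pieces whether they are picked, and separately restricts the shifts of at most three vertices.

Conditional expectations of $\Psi$ can therefore be computed exactly in polynomial time. Every random choice has a constant number of outcomes, so the method of conditional expectations finds an outcome with $\Psi\ge\mathbb E\Psi$. ∎

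**The algorithm.** It remains to find either a good solution or a large spread set.

> **Algorithm 1** (Theorem 3.5).
>
> 1. Set $\mathcal G_1=\mathcal G$.
> 2. For $i=1,\dots,R$, compute $A_i$ in $\mathcal G_i$ by Proposition 3.1 with $\delta=\varepsilon_0$. Obtain $\mathcal G_{i+1}$ from $\mathcal G_i$ by deleting every time edge that is parallel to a member of $A_i$.
> 3. Apply Lemma 3.7 in $\mathcal G$ to $U=A_1\cup\dots\cup A_R$, and call the result $B$.
> 4. Return a largest set among $A_1,\dots,A_R,B$.

*Proof of Theorem 3.5.* By construction, the temporal matchings $A_i$ are pairwise disjoint and $U$ is spread. Since $R$ and $\varepsilon_0$ are constants, the running time is polynomial.

Suppose that $|A_i|\le(\rho+\varepsilon_0)\mu$ for all $i$, as otherwise we are done. Fix a maximum temporal matching $O$. Let $O_i$ be its part in $\mathcal G_i$, and put $d_i=\mu-|O_i|$. Then $d_1=0$ and $d_{i+1}-d_i\le\operatorname{par}(O_i,A_i)$. By (2) in general, and by (3) for two-use instances,
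$$\rho(\mu-d_i)+\tfrac16\operatorname{par}(O_i,A_i)\le(1+\varepsilon_0)|A_i|\le(\rho+2\varepsilon_0)\mu.\tag{10}$$
As $\rho\le\frac23$, this gives $d_{i+1}\le5d_i+12\varepsilon_0\mu$. By induction, for all $i\le R$,
$$d_i\le3(5^{i-1}-1)\varepsilon_0\mu\le2^{-R}\mu.$$
The first inequality in (10) now yields $|A_i|\ge(\rho-10^{-6})\mu$ for all $i$. Hence $|U|/R\ge(\rho-10^{-6})\mu$.

In the general case, Lemma 3.7 gives
$$|B|\ge(0.9996\cdot0.9845\cdot0.599999+0.00969)\,\mu>0.6001\,\mu.$$
For two-use instances it gives
$$|B|\ge(0.9996\cdot0.988\cdot0.666665+0.00976)\,\mu>0.668\,\mu.$$
Both bounds exceed $(\rho+\varepsilon_0)\mu$. ∎

### 3.3 Approximation for $\Delta=2$

Theorem 3.5 improves the ratio $\frac\Delta{2\Delta-1}$ for every $\Delta\ge3$. We now treat the remaining value. Throughout this subsection, $\Delta=2$.

**Theorem 3.8.** For $\Delta=2$, Maximum Temporal Matching has a deterministic polynomial-time approximation algorithm with ratio $\frac23+10^{-12}$.

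We use a fractional solution to choose between two methods. If little of its weight lies on lightly used vertex appearances, then inequality (1) gives a large bonus. Otherwise a template solution in the sense of [16] has many small improvements. If the chosen method performs worse than the fractional solution predicts, then we obtain a cutting plane.

**Improving a template solution.** For $r\in\{0,1,2\}$, let $E_r$ be the set of time edges with label congruent to $r$ modulo three. An *$r$-solution* is a temporal matching disjoint from $E_r$.

The time slots not congruent to $r$ form windows of at most two consecutive slots, and time edges in different windows do not meet. So an $r$-solution is just a choice of one matching in each window. In particular, linear functions can be maximized over $r$-solutions in polynomial time.

For an $r$-solution $W$, let $S_r(W)$ be the set of all time edges except those $f\in E_r$ with $|N_W(f)|\ge2$. Put $k=720$ and $\Lambda=256k^2$.

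**Lemma 3.9.** Given an $r$-solution $W$, one can compute in polynomial time a temporal matching $M(W)$ such that every temporal matching $O$ satisfies
$$|O\cap S_r(W)|\le(1+1/k)|W|+\Lambda\bigl(|M(W)|-|W|\bigr).$$

*Proof.* Starting from $W$, apply improvements of size at most $8k$ as long as there are any. Let $M(W)$ be the result. Put $g=|O\cap S_r(W)|-(1+1/k)|W|$; we may assume that $g>0$.

The meeting graph of $O\setminus E_r$ and $W$ has maximum degree two. A component with $j>2k$ members of $W$ can be split into components with at most $2k$ members of $W$ each, by deleting at most $\lceil j/(2k)\rceil\le j/k$ members of $O$. Do this for all such components.

Then add the members of $O\cap E_r\cap S_r(W)$. They have degree at most one, so no components merge. By Observation 2.2, every component now has at most $8k$ members of $O$.

The resulting graph has at least $g$ more members of $O$ than of $W$. Hence in at least $g/(8k)$ components, the members of $O$ form an improvement of $W$. Such a set remains an improvement until the algorithm inserts a time edge that meets it. One step inserts at most $8k$ time edges, and so affects at most $32k$ of these sets. The algorithm thus makes at least $g/(256k^2)$ steps, each of which increases the size. ∎

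**Rounding or cutting.** Let $P$ be the polytope of vectors $x$, indexed by the time edges, with total weight $\mu$ and the following property: for every $t$, the restriction of $x$ to the slots $t,t+1$ lies in the matching polytope of the multigraph formed by these time edges.

Let $y_{v,t}$ be the total weight of the time edges with label $t$ that are incident with $v$. For $x\in P$ we have $y_{v,t}+y_{v,t+1}\le1$ and $\sum_{v,t}y_{v,t}=2\mu$.

For a set $F$ of time edges, let $A(F)$ be the output of Proposition 3.1 on the instance restricted to $F$, with $\delta=10^{-3}$. Consider the inequalities
$$x(S_r(W))\le(1+1/k)|W|+\Lambda\bigl(|M(W)|-|W|\bigr)\quad\text{for all }r\text{ and all }r\text{-solutions }W,\tag{11}$$
$$3x(F)+\sum_{a\in A(F)}\ \sum_{v\in e(a)}y_{v,t(a)}\le(5+\delta)|A(F)|\quad\text{for all }F.\tag{12}$$

The incidence vector of a maximum temporal matching $O$ lies in $P$, and it satisfies (11) by Lemma 3.9. It also satisfies (12). Indeed, if $y_{v,t(a)}=1$, then only one member of $O$ meets $a$ at $v$. Therefore $\max\{2,|N_O(a)|\}\le4-\sum_{v\in e(a)}y_{v,t(a)}$, and (12) follows from (1) applied to $O\cap F$.

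**Lemma 3.10.** Given a rational $x\in P$, one can find in polynomial time either a temporal matching of size at least $(\frac23+10^{-12})\mu$, or an inequality of type (11) or (12) that $x$ violates.

*Proof.* Call $(v,t)$ *low* if $y_{v,t}<\frac13$, and let $L$ be the sum of $y_{v,t}$ over all low appearances.

*Case 1: $L\le\mu/30$.* Let $F$ be the set of time edges for which neither endpoint appearance is low. Then $x(F)\ge\frac{29}{30}\mu$, and the double sum in (12) is at least $\frac23|A(F)|$. If $x$ satisfies (12) for this $F$, then
$$|A(F)|\ge\frac{2.9\,\mu}{13/3+\delta}>0.669\,\mu.$$

*Case 2: $L>\mu/30$.* Let $Q=\sum_v\sum_{t\in\mathbb Z}y_{v,t}\,y_{v,t+1}$. We claim that for $a,b\ge0$ with $a+b\le1$, the quantity $\frac{a+b}4-ab$ is at least $\frac1{12}$ times the sum of those of $a,b$ that are below $\frac13$.

- If neither is below $\frac13$, use $ab\le(a+b)^2/4\le(a+b)/4$.
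- If both are, use $ab\le(a+b)/6$.
- If only one is, say $a$, note that the quantity is affine in $b\in[0,1-a]$. Its values at the two ends are $a/4$ and $(\frac12-a)^2>\frac1{36}$, and both are at least $a/12$.

Summing the claim over all pairs $(y_{v,t},y_{v,t+1})$ gives $\mu-Q\ge L/6>\mu/180$.

For an $r$-solution $W$, define
$$h_r(W)=|W|+\frac1\Lambda\Bigl(\mu-\frac12\sum_{f\in E_r}x_f|N_W(f)|-(1+1/k)|W|\Bigr).$$
This is an affine function of the incidence vector of $W$. So we can compute $r$ and $W$ that maximize it.

For each $r$, the restriction of $x$ to the time edges outside $E_r$ is a convex combination of $r$-solutions. Evaluate each $h_r$ at this restriction and sum over $r$. The terms $|W|$ add up to $2\mu$, and the sums over $E_r$ add up to at most $2Q$. Hence the maximum satisfies
$$h_r(W)\ge\frac13\Bigl(2\mu+\frac{\mu-Q-2\mu/k}\Lambda\Bigr)\ge\frac23\mu+\frac{\mu}{1080\,\Lambda}\ge\Bigl(\frac23+10^{-12}\Bigr)\mu.$$

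Every time edge outside $S_r(W)$ lies in $E_r$ and meets at least two members of $W$. Thus $x(S_r(W))\ge\mu-\frac12\sum_{f\in E_r}x_f|N_W(f)|$. If $x$ satisfies (11) for this $W$, then $|M(W)|\ge h_r(W)$. ∎

*Proof of Theorem 3.8.* Assume first that $\mu$ is known. Let $P'$ be the set of points of $P$ that satisfy all inequalities (11) and (12). This polytope is nonempty, and it is defined by inequalities of polynomial encoding length. Given a separation oracle, the ellipsoid method finds a point of such a polytope in polynomial time [10, Section 6.4].

We answer queries outside $P$ with the separation algorithm for matching polytopes [18]. For queries in $P$ we apply Lemma 3.10, which either supplies a violated inequality or lets us stop with the desired temporal matching. If the ellipsoid method returns a point of $P'$, we apply Lemma 3.10 once more, and now it must give the desired temporal matching.

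Finally, we run this procedure for each candidate value $\mu\in\{1,\dots,m\}$, with its polynomial time bound enforced, and return the largest temporal matching found. ∎

## 4 Conclusion

The ratio $\frac\Delta{2\Delta-1}$ is not optimal for any $\Delta\ge2$, and a ratio above $\frac35$ is achievable uniformly in $\Delta$. The natural next target is the ratio $\frac23$ for all $\Delta$ and all lifetimes. We have reached it only for two-use instances and for $\Delta=2$, and the general case remains open.

The small value of $\varepsilon_0$ comes mainly from the exponential growth of $d_i$ in the proof of Theorem 3.5. A cheaper way to produce a large spread set would improve it directly. The true approximation threshold is also open, and the gap to the hardness bound $\frac{664}{665}$ of [16] is wide.

Finally, our local search relies on unit weights. We do not know whether the weighted problem admits a ratio bounded away from $\frac12$ independently of $\Delta$.

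## References

[1] N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. ACM* 42, 1995.

[2] A. Armbruster, F. Grandoni, A. Tinguely, and A. Wiese. Improved approximation algorithms for non-preemptive throughput maximization. arXiv:2603.29451, 2026.

[3] J. Baste, B.-M. Bui-Xuan, and A. Roux. Temporal matching. *Theoret. Comput. Sci.* 806, 2020.

[4] P. Berman and M. Fürer. Approximating maximum independent set in bounded degree graphs. *SODA*, 1994.

[5] R. D. Carr, L. Fleischer, V. J. Leung, and C. A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. *SODA*, 2000.

[6] M. Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. *FOCS*, 2013. arXiv:1304.1424.

[7] M. Cygan, F. Grandoni, and M. Mastrolilli. How to sell hyperedges: the hypermatching assignment problem. *SODA*, 2013.

[8] J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards* 69B, 1965.

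[9] M. Fürer and H. Yu. Approximating the $k$-set packing problem by local improvements. *ISCO*, 2014.

[10] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[11] M. M. Halldórsson. Approximating discrete collections via local improvements. *SODA*, 1995.

[12] C. A. J. Hurkens and A. Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. *SIAM J. Discrete Math.* 2, 1989.

[13] M. H. Juhász and P. Madarasi. Temporal matching in trees. arXiv:2606.06439, 2026.

[14] J. Kahn. A linear programming perspective on the Frankl–Rödl–Pippenger theorem. *Random Structures Algorithms* 8, 1996.

[15] D. Kempe, J. Kleinberg, and A. Kumar. Connectivity and inference problems for temporal networks. *J. Comput. System Sci.* 64, 2002.

[16] G. B. Mertzios, H. Molter, R. Niedermeier, V. Zamaraev, and P. Zschoche. Computing maximum matchings in temporal graphs. *J. Comput. System Sci.* 137, 2023. arXiv:1905.05304.

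[17] M. Naor, L. J. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. *FOCS*, 1995.

[18] M. W. Padberg and M. R. Rao. Odd minimum cut-sets and $b$-matchings. *Math. Oper. Res.* 7, 1982.

[19] P. Zschoche. A faster parameterized algorithm for temporal matching. *Inform. Process. Lett.* 174, 2022.

[20] Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
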